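# Quantum Contributions to Cosmological Correlations Beyond Perturbation Theory: Can the Logarithms Add Up to a Power?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Weinberg showed that, in each order of perturbation theory, inflationary correlations grow at most as a power of $\ln a$. The power increases with the order, so the sum was left unconstrained. Here the exact correlations are bounded, in a lattice Hamiltonian theory of gravitation, scalars, gauge fields and Dirac fields in which no region may recollapse. The $n$-point functions grow at most as $(\ln a)^n$, with a coefficient independent of the couplings, the cutoff and the volume. For scalars and gravitation with a comoving cutoff, this improves to $(\ln a)^{n/2}$. On a prescribed inflating background the exponent $n/2$ holds for the unmodified lattice gauge Hamiltonian, and is the best possible.

## I. INTRODUCTION

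The correlations produced by inflation are calculated as power series whose coefficients can grow with time. Weinberg [1] showed for scalars, gravitons, vectors and Dirac fields that no coefficient grows faster than a power of $\ln a$, where $a$ is the Robertson–Walker scale factor. He pointed out two limitations. The late-time limit is taken before the loop integrals, which amounts to a fixed comoving cutoff. Also, the logarithms might add up to a power of $a$, or to something worse.

The theorem has since been extended to further interactions [2] and recast as effective-theory power counting [3]. A polynomial bound has been proved for renormalized scalar diagrams in de Sitter space [4], and in single-clock inflation the curvature perturbation has been shown to stay constant at all loops [5]. These results hold order by order. Stochastic methods sum the logarithms in a weak-coupling expansion [6], and have been combined with classical metric fluctuations [7]. We know of no earlier bound on the exact correlations with a quantized metric.

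This paper gives three bounds, in terms of the number of $e$-foldings $\mathcal N=\ln(a/a_0)$.

1. With a dynamical metric, and either a comoving or a physical cutoff, the exact $n$-point functions of scalars and gravitons are $O(\mathcal N^n)$ (Sections III and V).
2. For scalars and gravitation with a comoving cutoff they are $O(\mathcal N^{n/2})$. For $n=2$ the coefficient is explicit, and can be as small as $GH^2$ (Section IV).
3. For scalar, gauge and Dirac fields on a prescribed, nearly exponential expansion they are $O(\mathcal N^{n/2})$ at any coupling, and this exponent cannot be lowered (Section VI).

The idea is to use the local number of $e$-foldings as time [8]. The fields at each point then move like a relativistic particle, and so obey a speed limit. Classically this is just the familiar inequality $-\dot H/H^2\le3$. Quantum speed limits for a square-root Hamiltonian with a *numerical* mass have been proved by complex boosts [9], and we borrow that method. The new difficulty is that our mass contains all the interactions, and does not commute with the momentum.

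A nonperturbative statement needs a regulated theory. Ours is defined in the next section, and no continuum limit is constructed.

## II. SCALARS AND GRAVITATION

Take $8\pi G=1$, let the shift vanish, and write $g_{ij}=e^{2\omega}(e^\gamma)_{ij}$ with ${\rm tr}\,\gamma=0$. For real scalars $\varphi_r$ with a continuous potential $V$, the Arnowitt–Deser–Misner Lagrangian density is

$$
\mathcal L=e^{3\omega}\Big[\frac3N(\dot\sigma^2-\dot\omega^2)-NW\Big],\qquad W=V+\tfrac12g^{ij}\partial_i\varphi\cdot\partial_j\varphi-\tfrac12R^{(3)}, \tag{1}
$$

where $N$ is the lapse and

$$
d\sigma^2=\tfrac16\,d\varphi\cdot d\varphi+\tfrac1{24}\,{\rm tr}\,(e^{-\gamma}de^{\gamma})^2 . \tag{2}
$$

This is a complete metric on the space $\mathcal M$ of field values, the product of a Euclidean space and $SL(3,\mathbb R)/SO(3)$. Let $\Pi$ be the momentum on $\mathcal M$. Varying $N$ gives

$$
p_\omega^2=\Pi^2+12e^{6\omega}W,\qquad p_\omega=-6e^{3\omega}\dot\omega/N .
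$$

Where the universe expands we may choose $\omega=\alpha\equiv\ln a$ as the time, and the Hamiltonian density is then $-p_\omega$ [8]. By the Bianchi identities, the momentum constraints obey a homogeneous linear equation. Like Gauss's law in temporal gauge, they therefore restrict only the initial data. Our bounds hold whether or not the initial state satisfies them.

On a periodic cubic lattice with comoving spacing $\ell$ and physical spacing $b=a\ell$, the Hamiltonian is

$$
\mathcal H(\alpha)=\sum_xh_x,\qquad h_x=\sqrt{\Pi_x^2+12b^6W_x},\qquad W_x=V(\varphi_x)+b^{-2}B_x . \tag{3}
$$

Here $\Pi_x=-i\nabla_x$ acts on the copy of $\mathcal M$ at $x$, and $b^{-2}B_x$ is a finite-difference version of the gradient and curvature terms in $W$. As in Wilson's gauge action, we let these terms saturate. That is, $B_x$ is a function of the fields at $x$ and nearby sites, bounded together with its first two derivatives, which equals the finite-difference expression near the unperturbed configuration. This changes no order of the expansion in fluctuations.

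Our one physical assumption is that

$$
W_x\ge3H_*^2\quad\text{for some } H_*>0 . \tag{4}
$$

If $V\ge V_0>0$ and $B_x\ge-\beta$, this holds for $\alpha\ge\alpha_0$ provided $3H_*^2=V_0-\beta/b_0^2$ is positive. It excludes spatial curvature strong enough to halt the expansion, where $\alpha$ would cease to be a clock.

Each $h_x$ differs by a bounded operator from an operator acting on the site $x$ alone, because $\|\sqrt O-\sqrt{O'}\|\le\|O-O'\|^{1/2}$ for positive operators. Hence $\mathcal H$ is self-adjoint, with a form domain independent of $\alpha$. The evolution operator $U(\alpha,\alpha_0)$ therefore exists, and is a strong limit of ordered products of factors $e^{-i\tau h_x}$ with $\alpha$ frozen in each [10].

As nonlinear graviton variables we use

$$
f_\xi=\ln\big[\xi^i(e^\gamma)_{ij}\xi^j\big]=\gamma_{ij}\xi^i\xi^j+O(\gamma^2), \tag{5}
$$

with $\xi$ a unit vector. These also control $\gamma$ itself. Its largest eigenvalue is at most $\ln3+\max_if_{e_i}$, and since it is traceless no eigenvalue exceeds twice this in magnitude.

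Let $q$ denote any of the functions $\pm\varphi_r/\sqrt6$ or $\pm f_\xi/4$. Then

$$
|\nabla q|=1,\qquad\nabla^2q=\text{constant}. \tag{6}
$$

For the scalars this is obvious. For $f_\xi$, consider the maps $e^\gamma\to M^Te^\gamma M$ with $\det M=1$ and $M\xi\propto\xi$. They are isometries, act transitively, and shift $f_\xi$ by a constant, so $|\nabla f_\xi|$ and $\nabla^2f_\xi$ are constant. At $\gamma=0$ we have $|\nabla f_\xi|^2=24\,{\rm tr}(\xi\xi^T-\frac13)^2=16$.

Define the symmetric operator $P=\frac12(\nabla q\cdot\Pi+\Pi\cdot\nabla q)$, for which $[q,P]=i$. Since $\nabla q\cdot\Pi=P+\frac i2\nabla^2q$ and the last term is an imaginary constant,

$$
\|P\chi\|\le\|\nabla q\cdot\Pi\,\chi\|\le\|\Pi\chi\| \tag{7}
$$

for every wave function $\chi$.

## III. THE SPEED LIMIT

In this section we need only two properties of $W_x$. It commutes with the $q$'s at all sites, and

$$
12b^6W_x\ge m^2,\qquad m\equiv6b_0^3H_* , \tag{8}
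$$

which is weaker than (4). Let $Q=\sum_xs_xq_x$ with $0\le s_x<m$. We will show that

$$
\big\|e^{Q}\,U(\alpha,\alpha_0)\,e^{-Q}\big\|\le\exp\Big(\mathcal N\sum_xs_x\Big). \tag{9}
$$

Consider first one site at one time, and put $K=h^2$. For real $\theta$,

$$
e^{i\theta q}Ke^{-i\theta q}=K-2\theta P+\theta^2 . \tag{10}
$$

At $\theta=-is$ the right side becomes $K_s=K+2isP-s^2$. By (7) and (8),

$$
{\rm Re}\langle\chi,K_s\chi\rangle\ge\|P\chi\|^2+(m^2-s^2)\|\chi\|^2,\qquad{\rm Im}\langle\chi,K_s\chi\rangle=2s\langle\chi,P\chi\rangle . \tag{11}
$$

For $|s|<m$ this is a closed sectorial form with strictly positive real part. So $K_s$ has a unique m-accretive square root $A$, the domain of $K_s$ is a core for $A$, and $e^{-zA}$ decays exponentially as $z\to+\infty$ [10].

For $\chi$ in this core, set $\chi_z=e^{-zA}\chi$. Integrating $-\partial_z\langle\chi_z,A\chi_z\rangle$ gives the usual Dirichlet integral for a square root,

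$$
\langle\chi,A\chi\rangle=\int_0^\infty dz\,\Big(\|\partial_z\chi_z\|^2+\langle\chi_z,K_s\chi_z\rangle\Big). \tag{12}
$$

Its real part satisfies

$$
{\rm Re}\langle\chi,A\chi\rangle\ge\int_0^\infty dz\,\big(\|\partial_z\chi_z\|^2+\|P\chi_z\|^2\big)\ge\Big|\int_0^\infty dz\,\partial_z\langle\chi_z,P\chi_z\rangle\Big|=|\langle\chi,P\chi\rangle| . \tag{13}
$$

Now take the imaginary part of (12), and apply (13) to each $\chi_z$:

$$
|{\rm Im}\langle\chi,A\chi\rangle|\le2|s|\int_0^\infty dz\,{\rm Re}\langle\chi_z,A\chi_z\rangle=-|s|\int_0^\infty dz\,\partial_z\|\chi_z\|^2=|s|\,\|\chi\|^2 . \tag{14}
$$

The commutator of $W$ with $P$ has never entered. Since $A$ is m-accretive and its numerical range lies in the strip (14), $-iA$ generates a group with $\|e^{-i\tau A}\|\le e^{|s\tau|}$.

We must still identify this group with $e^{sq}e^{-i\tau h}e^{-sq}$. In the strip $|{\rm Im}\,\theta|<m$, the forms on the right of (10) have a common domain and are analytic in $\theta$. Each is unitarily equivalent to $K_s$ with $s=-{\rm Im}\,\theta$, and their square roots $A(\theta)$ have analytic resolvents [10]. The operators $(1+i\tau A(\theta)/k)^{-k}$ are thus analytic and, for large $k$, uniformly bounded. So their strong limit $e^{-i\tau A(\theta)}$ is analytic.

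For real $\theta$ this limit equals $e^{i\theta q}e^{-i\tau h}e^{-i\theta q}$, whose matrix elements between vectors of bounded support in $q$ are entire in $\theta$. The equality therefore persists at $\theta=-is$.

Finally, $h_x$ commutes with $q_y$ for $y\ne x$, so

$$
\|e^Qe^{-i\tau h_x}e^{-Q}\|\le e^{s_x\tau} .
$$

Multiplying these bounds gives (9) for the ordered products, and by Fatou's lemma for their limit $U$.

To apply this to correlations, take a smeared field $X=\sum_x\ell^3j(x)\varphi_r(x)$ with $\sum_x\ell^3|j(x)|=1$. The function $j$ could be a real wave packet centered on any comoving wave number. For $Q=\pm\lambda X$ we have $s_x=\sqrt6\,\lambda\ell^3|j(x)|$. The condition $s_x<m$ becomes $\lambda\max|j|<\sqrt6\,a_0^3H_*$, from which $\ell$ has canceled.

Suppose that $Z=\langle2\cosh2\lambda X\rangle$ is finite in the initial state, as it is for any Gaussian state. By (9) and Markov's inequality, the probability that $|X|>\sqrt6\,\mathcal N+\kappa$ at time $\alpha$ is at most $Ze^{-2\lambda\kappa}$. Hence

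$$
\boxed{\;\big\langle|X|^n\big\rangle^{1/n}\le\sqrt6\,\mathcal N+\frac{(n!\,Z)^{1/n}}{2\lambda}\;} \tag{15}
$$

For a smeared $f_\xi$ the same holds with $4$ in place of $\sqrt6$, and with $\lambda\max|j|<\frac32a_0^3H_*$.

Fields at equal times commute, so Hölder's inequality bounds every mixed $n$-point function, connected or not, by a constant times $(1+\mathcal N)^n$. The potential, the lattice spacing and the volume do not appear in (15), except through the initial state. The bound is thus inherited by any continuum limit in which (8) holds and $Z$ stays bounded.

Under assumption (8) the coefficient cannot be improved. If (8) is an equality, then $h$ is constant and a scalar moves as $q(\alpha)=q(\alpha_0)+\mathcal NP/h$, with $P/h$ as close to one as we like.

The argument also allows a physical cutoff. Each time $a$ doubles, divide every cell into eight by an isometry $J$ into the Hilbert space of the finer lattice. We ask that $J$ identify the parent's fields with some mean of the daughters' fields, and that it place each daughter within a distance $d$ of that mean in $\mathcal M$.

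For $j$ constant on the original cells, neither $\sum_xs_x$ nor the condition $s_x<m$ is changed by the division. Since $|\nabla q|=1$, we have $\|e^QJe^{-Q}\|\le\exp(d\sum_xs_x)$. So (15) holds with $\mathcal N$ replaced by $\mathcal N+d(1+\mathcal N/\ln2)$, even though the number of degrees of freedom now grows as $a^3$.

## IV. DAMPING

The speed limit permits a motion of order one Planck unit per $e$-folding. With a comoving cutoff and assumption (4), the expansion damps this motion.

Put $\nu=1/6b^3$. The operator for the local expansion rate is

$$
H_x=\nu h_x=\sqrt{\nu^2\Pi_x^2+W_x/3}\;\ge H_* . \tag{16}
$$

The equation $H_xY+YH_x=O$ is solved by

$$
Y=\mathcal S_x(O)\equiv\int_0^\infty dz\,e^{-zH_x}\,O\,e^{-zH_x} .
$$

This map preserves inequalities, and $\mathcal S_x(H_x)=\frac12$, $\mathcal S_x(H_x^2)=\frac12H_x$. The Schwarz inequality gives

$$
\|\mathcal S_x(O)\|\le\frac{\|O\|}{2H_*},\qquad\|H_x^{1/2}\mathcal S_x(O)\|\le\frac{\|O\|}{2\sqrt{H_*}} . \tag{17}
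$$

If $O$ is symmetric and $\|O\chi\|\le c\|H_x\chi\|$, then $\pm O\le cH_x$ [10], and so

$$
\|\mathcal S_x(O)\|\le c/2 . \tag{18}
$$

As usual for energy estimates, time derivatives below are calculated on smooth wave functions.

The velocity $u_x=i[\mathcal H,q_x]$ satisfies $H_xu_x+u_xH_x=2\nu P_x$. Thus $u_x=2\mathcal S_x(\nu P_x)$, and $\|u_x\|\le1$ by (7) and (18). Define

$$
D_x(\chi)=\int_0^\infty dz\,\|\nu P_xe^{-zH_x}\chi\|^2 .
$$

Since $\int_0^\infty dz\,\|H_x^{1/2}e^{-zH_x}\chi'\|^2=\frac12\|\chi'\|^2$ for any $\chi'$, the Schwarz inequality gives

$$
H_*\|u_x\chi\|^2\le\|H_x^{1/2}u_x\chi\|^2\le2D_x(\chi) . \tag{19}
$$

Suppose that $\partial_\alpha W_x\le\eta(\alpha)W_x$ with $\eta\ge0$ integrable. For (3) we may take $\eta=2\beta/3b^2H_*^2$. Then $\partial_\alpha H_x^2\le-6\nu^2P_x^2+\eta H_x^2$, and applying $\mathcal S_x$ gives

$$
\langle\chi,(\partial_\alpha H_x)\chi\rangle\le-6D_x(\chi)+\tfrac12\eta\,\langle\chi,H_x\chi\rangle . \tag{20}
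$$

Let a bar denote the average over sites, and let $\psi$ be the state. Because $\sum_xH_x=\nu\mathcal H$ commutes with $\mathcal H$, only the explicit time dependence changes its expectation value. Therefore

$$
\frac d{d\alpha}\overline{\langle H\rangle}\le-3H_*\overline{\|u\psi\|^2}+\tfrac12\eta\,\overline{\langle H\rangle} .
$$

Integrating, and using $\overline{\langle H\rangle}\ge H_*$, we find $\int d\alpha\,\overline{\|u\psi\|^2}\le\delta/3$, where

$$
\delta=\frac{\overline{\langle H\rangle}_0}{H_*}\,\exp\Big(\tfrac12\int_{\alpha_0}^\infty\eta\,d\alpha\Big)-1 .
$$

The change in the Heisenberg operator $q_x$ is the integral of its velocity. One more use of the Schwarz inequality gives

$$
\boxed{\;\overline{\big\langle[\varphi_r(\alpha)-\varphi_r(\alpha_0)]^2\big\rangle}\le2\delta\,\mathcal N,\qquad\overline{\big\langle[f_\xi(\alpha)-f_\xi(\alpha_0)]^2\big\rangle}\le\tfrac{16}3\,\delta\,\mathcal N\;} \tag{21}
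$$

In a translation-invariant state the bars may be dropped. This is an exact quantum counterpart of the relation between field excursion and the fall of $H$ that underlies the Lyth bound [11].

The quantity $\delta$ is essentially the fraction by which the expansion rate can still fall. Suppose that inflation is driven by $V_0$, and that the remaining energy density is initially of order $H^4$. Start the count once the shortest wavelength is far enough outside the horizon that $\beta/b_0^2\lesssim H^4$. Then $\delta=O(GH^2)$, and the gravitons need at least of order $1/GH^2$ further $e$-foldings to change by order unity. Weinberg's numerical conclusion thus holds here for the sum of the series.

Higher moments require a bound on the transfer of energy between sites. From now on $C$ denotes constants independent of time and volume. For Hermitian $O$,

$$
i[H_x,O]=\mathcal S_x\Big(\nu^2\big(2\nabla_xO\cdot\Pi_x-i\nabla_x^2O\big)+\tfrac i3[W_x,O]\Big). \tag{22}
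$$

Taking $O=B_y$ and using (18) gives $\|[H_x,B_y]\|\le C\nu$.

Next take $O=H_y$ with $y\ne x$. This depends on the fields at $x$ only as parameters, with

$$
\nabla_xH_y=\mathcal S_y\Big(\frac{\nabla_xB_y}{3b^2}\Big),\qquad\nabla_x^2H_y=\mathcal S_y\Big(\frac{\nabla_x^2B_y}{3b^2}-2\nabla_xH_y\cdot\nabla_xH_y\Big).
$$

Both are $O(b^{-2})$ by (17). Also $[W_x,H_y]=b^{-2}[B_x,H_y]=O(\nu b^{-2})$. Equations (22) and (18) then give $\|[H_x,H_y]\|\le C\nu b^{-2}$. Only a fixed number of sites $y$ contribute, so

$$
\|[\mathcal H,H_x]\|\le Cb^{-2} . \tag{23}
$$

Now fix $x$ and set $\chi_n=q^n\psi$. Let $h^{(k)}=[q,[q,\dots[q,h]]]$ with $k$ commutators, so that $h^{(1)}=iu$. The Schrödinger equation gives

$$
\partial_\alpha\chi_n=-i\mathcal H\chi_n+n\,u\chi_{n-1}-i\sum_{k=2}^n\binom nkh^{(k)}\chi_{n-k} . \tag{24}
$$

Commuting $h^2=K$ repeatedly with $q$ shows that for $k\ge2$

$$
h^{(k)}=-\nu\,\mathcal S_x\Big(2\delta_{k2}+\sum_{0<l<k}\binom klh^{(l)}h^{(k-l)}\Big).
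$$

By (17) and induction, $\|H_x^{1/2}h^{(k)}\|\le C\nu$ for $k\ge2$.

Write $E_n=\langle\chi_n,H_x\chi_n\rangle$ and $D_n=D_x(\chi_n)$. Equations (19), (20), (23) and (24) give

$$
\frac{dE_n}{d\alpha}\le-6D_n+Cb^{-2}E_n+2I_n\sqrt{E_n},\qquad I_n=n\sqrt{2D_{n-1}}+C\nu\sum_{k\le n-2}\sqrt{E_k} . \tag{25}
$$

Assume that the initial $E_n$ are finite, uniformly in the site and the volume. We claim that $E_n$ and $\int D_n\,d\alpha$ are both at most $C(1+\mathcal N)^n$.

For $n=0$ we have $I_0=0$, and the claim follows because $b^{-2}$ is integrable. If it holds below $n$, then the Schwarz inequality and the exponential decay of $\nu$ give $\int I_n\,d\alpha\le C(1+\mathcal N)^{n/2}$. Dropping $D_n$ from (25), Gronwall's inequality gives the same bound for $\sqrt{E_n}$. Integrating (25) with $D_n$ retained then bounds $\int D_n\,d\alpha$, which completes the induction.

Since $E_n\ge H_*\langle q^{2n}\rangle$, Hölder's inequality now gives

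$$
\boxed{\;\big|\langle q_{x_1}\cdots q_{x_n}\rangle\big|\le C_n(1+\mathcal N)^{n/2}\;} \tag{26}
$$

for scalars and gravitons alike. No smallness or smoothness of $V$ has been assumed.

## V. VECTOR AND DIRAC FIELDS

Introduce a compact gauge group in temporal gauge [12]. To each site assign its three outgoing link variables and their generators $L_i$. The differences in $B_x$ become covariant, and $W_x$ acquires the electric term

$$
\frac{g^2}{2b^4}\,(e^\gamma)_{ij}\,L_i\cdot L_j
$$

together with a nonnegative bounded magnetic term proportional to $b^{-4}$. Both commute with every $q$, and both decrease with $\alpha$.

Dirac fields, rescaled to have canonical lattice anticommutators, have bounded bilinears. They add to $W_x$ a hopping term of order $b^{-4}$, which we let saturate like $B_x$, and on-site mass and Yukawa terms of order $b^{-3}$. If the Yukawa-coupled scalars satisfy $|\varphi_r|\le CV$, then for large enough $b_0$ condition (4) holds and $\eta=O(b^{-2})$.

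The spin connection also shifts $\Pi_x$ by a Hermitian matrix-valued one-form on $\mathcal M$, independent of $\alpha$ [13]. This leaves (7) and (10) unchanged.

The proofs of (15) and (21) used nothing else, so both hold with these fields included. Link variables and lattice fermion fields are themselves bounded operators. What we have learned is that they cannot drive the scalars or the metric into faster growth.

## VI. PRESCRIBED BACKGROUNDS

If $a(t)$ is given, we can dispense with the saturation of $B_x$ and with condition (4). Assume only that $H=\dot a/a>0$ and $-\dot H/H^2\le1-c$ for some $0<c<1$. Take the standard comoving lattice Hamiltonian

$$
\sum_x\Big[\frac{\pi_x^2}{2b^3}+b^3V(\varphi_x)+\varphi_x\cdot Y_x\Big]+\frac b2\sum_{\langle xy\rangle}|U_{xy}\varphi_y-\varphi_x|^2+\mathcal H' .
$$

Here $U_{xy}$ are orthogonal link matrices, $Y_x$ are fermion bilinears, and $\mathcal H'$ is any gauge and fermion Hamiltonian. Let $V\ge0$ be smooth, with

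$$
|\nabla^kV|\le C_k(1+V+\varphi^2)^{k/2}\qquad(k\ge2). \tag{27}
$$

This includes every nonnegative polynomial of degree at most four, with or without flat directions. With $T=1+\int_{t_0}^tdt'/H(t')$, we will show that

$$
\boxed{\;\big|\langle\varphi_{x_1}\cdots\varphi_{x_n}\rangle\big|\le C_n\,T^{n/2}\;} \tag{28}
$$

uniformly in the volume, provided the quantities (30) below are uniformly bounded initially. For nearly constant $H$, $T$ grows like $\mathcal N$. For power-law inflation, where individual loop corrections grow as powers of $t$ [14], $T$ grows like $t^2$.

We follow the moments of one site at a time, as has been done for static lattices [15]. The velocity $v=\pi_x/b^3$ obeys

$$
\dot v=-3Hv-\nabla\tilde V+F,\qquad\tilde V=V+\frac{3\varphi^2}{b^2},\qquad F=\frac1{b^2}\sum_yU_{xy}\varphi_y-\frac{Y_x}{b^3} , \tag{29}
$$

where $F$ commutes with $\varphi_x$ and $v$. Define $w^2=1+2\tilde V+\varphi^2/T$ and

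$$
\Psi_j=w^{n-j}v^{\otimes j}\psi,\qquad M_x=\sum_{j=0}^n\binom nj\|\Psi_j\|^2 . \tag{30}
$$

The Heisenberg derivative of $w^k$ is

$$
kw^{k-1}(\partial_tw+\nabla w\cdot v)-\frac i{2b^3}\nabla^2w^k .
$$

The last term is an imaginary function of $\varphi$, and drops out of $d\|\Psi_j\|^2/dt$. Also $w\nabla w-\nabla\tilde V=\varphi/T$ and $\partial_tw^2\le-\varphi^2/HT^2$.

Pair the derivative of $w^{n-j}$ in $\Psi_j$ with the first two terms of (29) in $\Psi_{j+1}$, moving $\nabla\tilde V$ to the left. These have the same weight, $(n-j)\binom nj=(j+1)\binom n{j+1}$. Apart from commutators, their sum is at most this weight times

$$
-\frac1H\|\Xi_j\|^2+2\,{\rm Re}\langle\Xi_j,\Psi_{j+1}\rangle-6H\|\Psi_{j+1}\|^2\le0,\qquad\Xi_j\equiv w^{n-j-1}\,\frac\varphi T\otimes v^{\otimes j}\psi .
$$

Moving $\nabla\tilde V$ past $l\ge1$ factors of $v$ produces $b^{-3l}\nabla^{l+1}\tilde V$. By (27) this is bounded by $Cb^{-3l}T^{(l+1)/2}w^{l+1}$. Since $b^{-3}T^{1/2}$ is bounded, these commutators contribute at most $Cb^{-3}TM_x$.

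For the force, note that $w_y\ge1$ and $|\varphi_y|\le T^{1/2}w_y$, and that $w_y$ commutes with the operators at $x$. Two applications of Young's inequality give

$$
\|w_y\,w_x^{n-j}v^{\otimes(j-1)}\psi\|\le\|\Psi_{j-1}\|+\|\Psi_n\|+\|w_y^n\psi\|\le3\max_yM_y^{1/2} .
$$

Collecting terms,

$$
\dot M_x\le C\big(b^{-3}T+b^{-2}T^{1/2}\big)\max_yM_y . \tag{31}
$$

Our assumption on $\dot H$ implies $1/H\le Ca^{1-c}$ and $T\le Ca^{2-2c}$. The coefficient in (31), multiplied by $dt$, is thus at most $Ca^{-2c}d\alpha$, which is integrable. So $M_x$ stays bounded, and $\langle|\varphi_x|^{2n}\rangle\le T^nM_x$ gives (28).

To see that the exponent is optimal, take constant $H$, a translation-invariant state, and one scalar with $V'=-(1+\varphi^2)^{-(1+\kappa)/2}$, where $0<\kappa<1$. This potential is bounded and satisfies (27). The lattice Laplacian has zero mean, so Jensen's inequality and (28) give

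$$
\frac{d^2\langle\varphi\rangle}{dt^2}+3H\frac{d\langle\varphi\rangle}{dt}\ge\big(1+\langle\varphi^2\rangle\big)^{-(1+\kappa)/2}\ge C^{-1}\,T^{-(1+\kappa)/2} .
$$

Hence at late times $\langle\varphi^{2n}\rangle\ge\langle\varphi\rangle^{2n}\ge C^{-1}T^{n(1-\kappa)}$, and $\kappa$ can be arbitrarily small.

## VII. AFTERTHOUGHT

The results with a dynamical metric have limits that should be kept in view. The lattice does not preserve the momentum constraints exactly, and condition (4) removes recollapsing regions by assumption. Our time variable is best suited to wavelengths near or beyond the horizon, because it amplifies a residual gauge mode at shorter wavelengths. We have also not bounded the nonlinear curvature perturbation $\zeta$ of reference [1], whose definition needs a scalar that serves as a clock everywhere. To first order, $\zeta$ is a linear combination of the fields treated here.

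With a physical cutoff, a free massless field already has a variance proportional to $\mathcal N$, while (15) allows $\mathcal N^2$. It would be worth knowing which interactions, if any, fill the gap between the two.

## REFERENCES

1. S. Weinberg, Phys. Rev. D **74**, 023508 (2006) (hep-th/0605244); Phys. Rev. D **72**, 043514 (2005) (hep-th/0506236).

2. K. Chaicherdsakul, hep-th/0611352; K. Larjo and D. A. Lowe, arXiv:1301.4274.

3. T. Cohen and D. Green, arXiv:2007.03693.

4. S. Hollands, arXiv:1105.1996.

5. L. Senatore and M. Zaldarriaga, arXiv:1210.6048; V. Assassi, D. Baumann, and D. Green, arXiv:1210.7792.

6. A. A. Starobinsky and J. Yokoyama, Phys. Rev. D **50**, 6357 (1994); V. Gorbenko and L. Senatore, arXiv:1911.00022; M. Baumgart and R. Sundrum, arXiv:1912.09502; S. Céspedes and T. Colas, arXiv:2605.11096.

7. X.-Q. Ye and S.-J. Wang, arXiv:2604.15219.

8. For the square-root Hamiltonian with volume as time, see C. W. Misner, Phys. Rev. **186**, 1319 (1969); C. Soo and H.-L. Yu, arXiv:1201.3164; N. Ó Murchadha, C. Soo, and H.-L. Yu, arXiv:1208.2525. For this time variable in inflation, see D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990).

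9. I. M. Sigal and X. Wu, arXiv:2409.01473; S. Breteaux, J. Faupin, and V. Grasselli, arXiv:2512.20488. The method goes back to J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

10. For sectorial forms, square roots and analytic families, see T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chaps. V–VII and IX. For time-dependent Hamiltonians with a fixed form domain, see J. Kisyński, Studia Math. **23**, 285 (1964). For the Trotter formula and the passage from operator bounds to form bounds, see M. Reed and B. Simon, *Methods of Modern Mathematical Physics* (Academic Press), Vol. I, Sec. VIII.8, and Vol. II, Theorem X.18.

11. D. H. Lyth, Phys. Rev. Lett. **78**, 1861 (1997).

12. J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).

13. J. E. Nelson and C. Teitelboim, Ann. Phys. **116**, 86 (1978).

14. K. A. Kazarnovskii and D. Sadekov, arXiv:2612.15627.

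15. M. Lemm and O. Siebert, arXiv:2611.41799.
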